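# Quasisymmetric maps between Liouville quantum gravity surfaces are conformal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma,\gamma'\in(0,2]$, and couple a $\gamma$-Liouville quantum gravity (LQG) metric with a $\gamma'$-LQG metric in any way. We prove that, almost surely, if a domain of the first embeds quasisymmetrically in the second, then $\gamma=\gamma'$ and the embedding is holomorphic or antiholomorphic. We deduce that no open set embeds quasisymmetrically in an independent copy, or in any fixed metric surface. We also strengthen Hughes's theorem that LQG does not embed quasisymmetrically in a doubling space: no subset of Euclidean Hausdorff dimension two does, even quasiconformally.

## 1. Introduction

Let $\eta$ be a homeomorphism of $[0,\infty)$. An injection $f:(X,d)\to(X',d')$ is *$\eta$-quasisymmetric* if
$$\frac{d'(f(x),f(y))}{d'(f(x),f(z))}\le\eta\left(\frac{d(x,y)}{d(x,z)}\right)$$
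for all distinct $x,y,z$. The *dilatation* of an injection $f$ at $x$ is
$$H_f(x)=\limsup_{r\to0}\frac{\sup\{d'(f(x),f(y)):d(x,y)\le r\}}{\inf\{d'(f(x),f(y)):d(x,y)\ge r\}},$$
where a quotient with zero denominator is read as $\infty$. An $\eta$-quasisymmetric map has $H_f\le\eta(1)$. A space is *$\kappa$-doubling* if every ball is covered by $\kappa$ balls of half the radius.

Throughout, $h$ is a whole-plane Gaussian free field (GFF), and $D_h=D_h^\gamma$ is its $\gamma$-LQG metric, with $\gamma\in(0,2]$. Section 8 transfers the results to other variants of the GFF.

### Previous results

Troscheit [T] proved that the Brownian sphere, which is the case $\gamma=\sqrt{8/3}$, has no quasisymmetric embedding in a doubling space. Hughes [Hu] proved this for every $\gamma\in(0,2]$.

For $\gamma=\sqrt{8/3}$, Miller and Tian showed that the conformal dimension is two [MT1]. In [MT2] they proved, for the same $\gamma$, that:

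- a quasisymmetric homeomorphism between two arbitrarily coupled Brownian spheres is *quasiconformal* for their conformal structures;
- there is no such homeomorphism between independent Brownian spheres;
- the Brownian sphere has no nontrivial quasisymmetric automorphism.

### New results

The first theorem strengthens that of Hughes. It replaces domains by arbitrary sets of full dimension, and quasisymmetry by a pointwise infinitesimal condition.

**Theorem 1.** For $\gamma\in(0,2]$ and $H,\kappa\ge1$ there is $c>0$ such that almost surely the following holds. For every $E\subset\mathbb C$ and every injection $f$ of $(E,D_h)$ into a $\kappa$-doubling space, the set $\{x\in E:H_f(x)<H\}$ has Euclidean Hausdorff dimension at most $2-c$.

In particular, no set of Euclidean dimension two embeds quasisymmetrically in a doubling space. Also, every injection of an open set into a doubling space has $H_f=\infty$ Lebesgue-almost everywhere.

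Our main result concerns targets that are themselves LQG surfaces, where the doubling obstruction gives no information.

**Theorem 2.** There are classes $\mathcal G_\gamma$ of metrics on $\mathbb C$, for $\gamma\in(0,2]$, such that $D_h^\gamma\in\mathcal G_\gamma$ almost surely and the following holds. Let $d\in\mathcal G_\gamma$ and $d'\in\mathcal G_{\gamma'}$. Let $V\subset\mathbb C$ be a domain and $f:(V,d)\to(\mathbb C,d')$ a quasisymmetric embedding. Then $\gamma=\gamma'$, and $f$ is holomorphic or antiholomorphic.

Theorem 2 applies under every coupling of the two fields. So the quasisymmetry class of any domain determines both $\gamma$ and the unoriented conformal structure. This is new even for the Brownian sphere, where it improves "quasiconformal" in [MT2] to "conformal". No further restriction on $f$ is possible: for $\gamma<2$, every conformal map is an LQG isometry under a suitable coupling [GM2].

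**Theorem 3.** Let $\gamma,\gamma'\in(0,2]$. Each of the following holds almost surely, simultaneously for all nonempty open $V\subset\mathbb C$.

(a) If $h'$ is an independent GFF, then $(V,D_h^\gamma)$ has no quasisymmetric embedding in $(\mathbb C,D_{h'}^{\gamma'})$.

(b) The inclusion is the only quasisymmetric embedding of $(V,D_h)$ in $(\mathbb C,D_h)$.

(c) If $\mathcal Y$ is a fixed separable metric space that is a topological surface, doubling or not, then $(V,D_h)$ has no quasisymmetric embedding in $\mathcal Y$.

This extends the rigidity theorems of [MT2] to all $\gamma$, including the critical value.

### Method

As in Mostow's rigidity theorem and in [MT2], we first show that $f$ is quasiconformal and then zoom in at a point of differentiability. The ergodic theorem then gives a coupling of two LQG metrics under which a *linear* map is quasisymmetric.

The main new step, in Section 5, is a large-deviation estimate that is preserved by quasisymmetric maps. Consider a tube made of $L$ rings, each carrying a mountain as large as the whole tube. In any quasisymmetrically equivalent length metric, the triangle inequality forces the mountains to be at least about $L$ times as large as the rings, on geometric average. The probability of this configuration detects $\gamma$ and the conformal capacity of a mountain's slope.

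## 2. Preliminaries

We write $B(z,r)$ for Euclidean discs, $B_d(z,s)$ for open $d$-balls, and $\mathbb A(z;a,b)=\{x:a<|x-z|<b\}$. Area is $|\cdot|$ and Euclidean length measure is $\mathcal H^1$.

The internal metric $d(\cdot,\cdot;U)$ is the infimum of the $d$-lengths of paths in $U$. The distance *across* an annulus is the distance between its boundary circles. The distance *around* it is the infimum of the lengths of Jordan curves in it that separate these circles.

The GFF has covariance kernel $-\log|x-y|$ on test functions of mean zero. Its Cameron–Martin norm is $\|u\|_\nabla^2=\frac1{2\pi}\int|\nabla u|^2$. We write $h_r(z)$ for circle averages and normalize by $h_1(0)=0$. Then $s\mapsto h_{e^s}(0)$ is a two-sided Brownian motion. For $r\le1$ we have $\operatorname{Var}h_r(z)=\log(1/r)+O(1)$, locally uniformly in $z$.

Put $Q=2/\gamma+\gamma/2\ge2$ and $\xi=\gamma/d_\gamma$, where $d_\gamma$ is the LQG dimension exponent. At $\gamma=2$, $\xi$ is defined as a limit. We use the following facts. For (F1)–(F4), see [DDDF, GM1] when $\gamma<2$ and [DG2, DG3] when $\gamma=2$.

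- **(F1)** $D_h$ is a length metric inducing the Euclidean topology. Hence its internal metric on a connected open set is finite and continuous.
- **(F2)** For open $U$, the metric $D_h(\cdot,\cdot;U)$ is determined by $h|_U$. This also holds for a GFF plus a random continuous function.
- **(F3)** Almost surely, for all continuous $\psi$, the metric $D_{h+\psi}$ is obtained by weighting $D_h$-length by $e^{\xi\psi}$.
- **(F4)** For fixed $z$ and $r$, almost surely
$$r^{-\xi Q}e^{-\xi h_r(z)}D_h(z+r\,\cdot,z+r\,\cdot)=D_{h(z+r\cdot)-h_r(z)}.$$
This metric has the law of $D_h$.
- **(F5)** Let $K_1,K_2$ be disjoint nondegenerate continua in a connected open set $U$. Then $D_h(K_1,K_2;U)$ has finite moments of all positive and negative orders ([DFGPS, Prop. 3.1], [P, Prop. 1.8]). Gluing finitely many rectangle crossings shows that the distance around a fixed annulus has all positive moments.
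- **(F6)** The map $\gamma\mapsto\xi$ is strictly increasing [DG1, Prop. 1.7].

Call a random variable *$U$-local* if it is determined by $h|_U$ modulo additive constants. Ratios of internal distances in $U$ are $U$-local.

A length metric agrees near each point of an open set with its internal metric on that set. So (F2) and (F3) also give:

- **(F7)** Suppose two fields differ by a continuous function on an open set $U$. Then for every $\varepsilon>0$, each point of $U$ has a neighbourhood on which the ratio of their metrics is within a factor $1+\varepsilon$ of a constant.

A quasisymmetric map on a connected space has a distortion function of *power type* [He, Cor. 11.5]:
$$\eta(s)=C_\eta\max(s^\alpha,s^{1/\alpha}),\qquad C_\eta,\alpha\ge1.$$
Standard facts about planar quasiconformal maps can be found in [AIM].

The following decoupling inequality is used throughout.

**Lemma 4.** Let $U$ be an open disc, annulus or square, and let $V$ be open with $\overline V\subset U$. There is $p\ge1$, depending only on $U$ and $V$, with the following property. Suppose no point lies in more than $m$ of the sets $z_j+r_jU$, $1\le j\le n$. If each $F_j\ge0$ is $(z_j+r_jV)$-local, then
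$$\mathbb E\prod_jF_j\le\prod_j\big(\mathbb E F_j^{mp}\big)^{1/(mp)}.$$

*Proof.* We use the following theorem of Chen, Dafnis and Paouris [CDP, Thm 1]. Let $X_1,\dots,X_n$ be centred, jointly Gaussian vectors whose joint covariance matrix is at most $q$ times its block diagonal part. Then $\mathbb E\prod g_j(X_j)\le\prod\|g_j(X_j)\|_q$ for all measurable $g_j\ge0$.

For a mean-zero test function $\mu$, the standard deviation of $(h,\mu)$ is
$$\sigma(\mu)=\sup\Big\{\int u\mu:u\in C_c^\infty(\mathbb C),\ \|u\|_\nabla\le1\Big\}.$$
Fix a smooth cutoff supported in $U$ and equal to $1$ on $V$. Given $u$, subtract its mean over $U_j=z_j+r_jU$ and multiply by the rescaled cutoff. Call the result $u_j$. The Poincaré inequality and scale invariance give
$$\|u_j\|_\nabla^2\le\frac p{2\pi}\int_{U_j}|\nabla u|^2$$
for some $p=p(U,V)\ge1$. If $\mu_j$ has mean zero and is supported in $z_j+r_jV$, then
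$$\int u\sum_j\mu_j=\sum_j\int u_j\mu_j\le(mp)^{1/2}\|u\|_\nabla\Big(\sum_j\sigma(\mu_j)^2\Big)^{1/2}.$$
Thus $\operatorname{Var}\sum_j(h,\mu_j)\le mp\sum_j\operatorname{Var}(h,\mu_j)$, which is the covariance condition with $q=mp$.

This proves the lemma when each $F_j$ depends on finitely many test functions. Martingale convergence extends it to bounded $F_j$, and monotone convergence to all $F_j$. ∎

## 3. Doubling targets: proof of Theorem 1

We combine approximate stars, as in [T, Hu], with a mean-porosity count in the spirit of [KR].

An *$N$-star* for a metric $d$ is a tuple $(o,y_1,\dots,y_N,x_1,\dots,x_N)$ such that, for all $i,j,l$ with $j\ne l$,
$$d(y_i,x_i)<\tfrac45d(y_i,o),\qquad d(o,y_i)<\tfrac45d(o,x_j),\qquad d(x_j,o)<\tfrac45d(x_j,x_l).$$

**Step 1: reduction to sets without stars.** Write $d_f(a,b)$ for the distance between $f(a)$ and $f(b)$. If $H_f(a)<H$, there is $r_a>0$ such that
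$$D_h(a,b)\le D_h(a,b')\ \Longrightarrow\ d_f(a,b)\le Hd_f(a,b')\tag{1}$$
whenever $b,b'\in E$ and $D_h(a,b')\le r_a$. By separability, $\{H_f<H\}$ is a countable union of sets $E_0$ on which (1) holds for all triples.

Suppose such an $E_0$ contains an $N$-star. Then (1) gives
$$d_f(o,x_i)\le(H+1)d_f(o,y_i)\le H(H+1)d_f(o,x_j),\qquad d_f(x_j,o)\le Hd_f(x_j,x_l).$$
Put $s=\min_jd_f(o,x_j)>0$. The $N$ points $f(x_j)$ are $s/H$-separated and lie within distance $H(H+1)s$ of $f(o)$. In a $\kappa$-doubling space this is impossible for some $N=N(H,\kappa)$.

Fix this $N$. It suffices to bound the dimension of all sets that contain no $N$-star.

**Step 2: stars have positive probability.** Let $O=(\frac14,\frac34)^2$. Say that a star is *deep* if it lies in $O$ and its diameter is less than its distance to $\partial O$. Being a deep star is an open condition on the tuple, and it is $O$-local.

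Take a smaller concentric open square $O'$, a point $o\in O'$, and disjoint closed discs $B_1,\dots,B_N\subset O'\setminus\{o\}$. Choose $\beta\in C_c^\infty(\mathbb C)$ with $\beta\ge0$ such that:

- $\beta=1$ on $\overline O\setminus O'$ and on each $\frac12B_i$;
- $\beta=0$ on a connected open set containing $o$ and all the circles $\partial B_i$.

Let $d=D_{h+s\beta}$. Every point of $\bigcup\partial B_i$ is within $d$-distance $C$ of $o$, where $C$ is random but does not depend on $s$. As $s\to\infty$, the distance from the centre of $B_i$ to $\partial B_i$ tends to infinity, and so does $d(O',\partial O)$.

Put $R=10(C+1)$ and take $s$ large. Join $o$ to the centre of $B_i$ by a path whose length is within $1$ of optimal. Let $y_i$ and $x_i$ be its points at lengths $2R$ and $3R$. The path does not meet $\partial B_i$ after length $C+1$, so $y_i,x_i\in B_i$. We have
$$d(y_i,x_i)\le R,\qquad d(o,y_i)\in[2R-1,2R],\qquad d(o,x_i)\in[3R-1,3R],$$
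and $d(x_j,x_l)\ge2(3R-1-C)$ for $j\ne l$. For large $s$, this is a deep $N$-star.

The laws of $h$ and $h+s\beta$ modulo constants are equivalent. So $D_h$ has a deep $N$-star with positive probability.

By openness, there is an integer $b_0\ge2$ for which the following event has probability $q>0$: there are $2N+1$ closed squares of the grid of mesh $1/b_0$ such that every choice of one point from each is a deep $N$-star. Call the unit square *marked* if this occurs. Define marking for other squares by translation and scaling.

**Step 3: counting.** Let $b=b_0\ell$ for a large integer $\ell$, and consider the closed $b$-adic subsquares of a unit square. Divide each such square into $\ell^2$ equal *blocks*, each consisting of $b_0^2$ of its children. Call the square *good* if one of its blocks is marked. A set without $N$-stars misses at least one child of every good square.

Fix a chain $S_0\supset\dots\supset S_n$ of squares of successive generations. From each $S_k$ with $k<n$, discard the block containing $S_{k+1}$. All remaining blocks have disjoint interiors. By Lemma 4, any specified $j$ of $S_0,\dots,S_{n-1}$ all fail to be good with probability at most $(1-q)^{(\ell^2-1)j/p}$. So the probability that some chain has at least $n/2$ failures is at most
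$$\Big(2b^2(1-q)^{(\ell^2-1)/(2p)}\Big)^n.$$
Fix $\ell$ so that this is at most $2^{-n}$. Almost surely, for all large $n$, every chain has at least $n/2$ good squares among $S_0,\dots,S_{n-1}$.

Let $E_0$ be a nonempty subset of the unit square with no $N$-star. Give the unit square mass one, and repeatedly divide the mass of a square equally among its children that meet $E_0$. For large $n$, each square of generation $n$ that meets $E_0$ receives mass at least $b^{-2n}(1-b^{-2})^{-n/2}$. So the number of such squares is at most
$$b^{2n}(1-b^{-2})^{n/2}=b^{(2-c)n},$$
where $c>0$ is deterministic. Covering $\mathbb C$ by countably many unit squares proves Theorem 1. ∎

## 4. Quasisymmetric maps are quasiconformal

Put $r_k=2^{-k}$. For a metric $d$, put $s_k(z)=d(z,\partial B(z,r_k))$.

**Lemma 5.** There are deterministic constants $\chi>0$ and $T(\varepsilon)<\infty$ for $\varepsilon>0$, depending on $\gamma$, such that $d=D_h$ almost surely has the following property. There are a set $\mathcal N$ with $\mathcal H^1(\mathcal N)=0$ and numbers $Y_k(z)\ge0$ such that, for every $z\notin\mathcal N$:

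- **(R1)** For each $k\ge1$, some Jordan curve $\Gamma_k(z)\subset B(z,5r_k)$ surrounds $\overline B(z,2r_k)$ and satisfies $d(z,x)\le e^{Y_k(z)}s_k(z)$ for all $x\in\Gamma_k(z)$.
- **(R2)** For each $\varepsilon>0$ and all large $n$, we have $\sum_{k\le n}Y_k(z)\mathbf 1\{Y_k(z)>T(\varepsilon)\}\le\varepsilon n$.
- **(R3)** For all large $k$, we have $s_k(z)\le e^{-\chi k}$.

*Proof.* Let $W(x,r)$ be the sum of the distances around $\mathbb A(x;r/2,3r/4)$, around $\mathbb A(x;3r,4r)$, and across $\mathbb A(x;r/2,4r)$. Let $a(x,r)$ be the distance across $\mathbb A(x;r/2,3r/4)$. Set
$$Y(x,r)=\log\big(1+2W(x,r)/a(x,r)\big).$$
This variable is $\mathbb A(x;r/3,5r)$-local. By (F4) and (F5), its law does not depend on $(x,r)$ and it has all exponential moments.

Let $z_k$ be the centre of the half-open dyadic square of side $2^{-k-7}$ containing $z$. Put $Y_k(z)=Y(z_k,r_k)$.

*(R1).* Choose curves as in the definition of $W(z_k,r_k)$ with total length at most $2W(z_k,r_k)$. Their union is connected. Let $\Gamma_k(z)$ be the outer loop. Every path from $z$ to $\partial B(z,r_k)$ crosses the inner annulus and meets the inner loop. Hence $s_k(z)\ge a(z_k,r_k)$, and
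$$s_{k-1}(z)\le d(z,x)\le s_k(z)+2W(z_k,r_k)\qquad(x\in\Gamma_k(z)).\tag{2}$$
This gives (R1).

*(R2).* For fixed $z$, the annuli $\mathbb A(z_k;r_k/4,6r_k)$ have overlap at most six. By Lemma 4 and dominated convergence, for each $\lambda\in\mathbb N$ there is $T$ such that
$$\mathbb E\exp\Big(\lambda\sum_{k\le n}Y_k(z)\mathbf 1\{Y_k(z)>T\}\Big)\le2^n.$$
As $z$ ranges over a bounded set, there are $O(4^n)$ possible sequences $(z_1,\dots,z_n)$. The probability that the sum exceeds $3n/\lambda$ for one of them is therefore $O(8^ne^{-3n})$. Borel–Cantelli gives (R2).

*(R3).* Locally uniformly in $x$, we have $\mathbb P[h_r(x)>\frac32\log(1/r)]=O(r^{9/8})$. Since $Q\ge2$, (F4) and (F5) give
$$\mathbb P[W(x,r)>r^{\xi/4}]=O(r^{9/8}).$$
Call a dyadic square of side $2^{-k-7}$ bad if its centre $x$ satisfies $W(x,r_k)>r_k^{\xi/4}$. In a bounded region, the expected sum of the diameters of all bad squares is $O(\sum_kr_k^{1/8})<\infty$. So the set $\mathcal N$ of points lying in infinitely many bad squares is almost surely $\mathcal H^1$-null.

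For $z\notin\mathcal N$, summing (2) gives $s_k(z)\le2\sum_{j>k}r_j^{\xi/4}$ for large $k$. Thus (R3) holds with $\chi=\xi/8$. ∎

The next lemma is a version of the Heinonen–Koskela "liminf" criterion [HK], with exceptional sets in both source and target. The proof follows the covering method of [BKR].

**Lemma 6.** Let $f:V\to\mathbb C$ be a topological embedding of a planar domain, let $H<\infty$, and let $\mathcal H^1(\mathcal N)=\mathcal H^1(\mathcal N')=0$. Suppose each $z\in V\setminus(\mathcal N\cup f^{-1}\mathcal N')$ is the centre of arbitrarily small discs $B$ with
$$(\operatorname{diam}f(B))^2\le H|f(B)|.$$
Then $f$ or $\bar f$ is quasiconformal.

*Proof.* Fix a disc $O$ with $\overline O\subset V$ and a vector $v\ne0$. By the Besicovitch covering theorem, we can cover $O\setminus(\mathcal N\cup f^{-1}\mathcal N')$ by countably many closed discs $B_i\subset O$ as in the hypothesis, with radii $\rho_i<|v|/2$ and overlap bounded by an absolute constant. Put
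$$g=\sum_i\frac{\operatorname{diam}f(B_i)}{\rho_i}\mathbf 1_{2B_i}.$$
Bojarski's inequality states that $\|\sum c_i\mathbf 1_{2B_i}\|_2\le C\|\sum c_i\mathbf 1_{B_i}\|_2$ for $c_i\ge0$ (see [N, §2.1]). Together with bounded overlap, it gives $\|g\|_2^2\le CH|f(O)|$.

Almost every line parallel to $v$ misses $\mathcal N$. Let $J=[x,x+v]\subset O$ lie on such a line. The connected set $f(J)$ is covered by $\mathcal N'$ and the sets $f(B_i)$ with $B_i\cap J\ne\emptyset$. For these $i$, the segment $J\cap2B_i$ has length at least $\rho_i$. Projecting onto the line through $f(x)$ and $f(x+v)$, we get
$$|f(x+v)-f(x)|\le\sum_{B_i\cap J\ne\emptyset}\operatorname{diam}f(B_i)\le\int_Jg.$$
Hence $\|f(\cdot+v)-f\|_{L^2(O\cap(O-v))}^2\le CH|v|^2|f(O)|$ for every $v$. It follows that $f\in W^{1,2}(O)$ and $\int_O\|Df\|^2\le CH|f(O)|$.

By the Gehring–Lehto theorem, $f$ is differentiable almost everywhere. Shrink $O$ to a point of differentiability that is also a Lebesgue point of $\|Df\|^2$. This gives $\|Df\|^2\le CH|\det Df|$ almost everywhere, as required. ∎

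**Proposition 7.** Let $d,d'$ be length metrics on $\mathbb C$ that induce its topology and have the property in Lemma 5, with parameters $\gamma$ and $\gamma'$. If $V$ is a disc and $f:(V,d)\to(\mathbb C,d')$ is quasisymmetric, then $f$ or $\bar f$ is quasiconformal in the Euclidean sense.

*Proof.* Primes refer to $d'$. Take $\eta$ of power type, and choose $C$ with $\log\eta(e^y)\le C(1+y)$ for $y\ge0$. Fix $z\in V\setminus\mathcal N$ with $w=f(z)\notin\mathcal N'$. We verify the hypothesis of Lemma 6 at $z$. The constants $c,T,b,T',M$ below do not depend on $z$.

*Good scales in the source.* For large $k$, let $\Omega_k=f(B(z,r_k))$, which is a Jordan domain. Define $u_k$ by $e^{-u_k}=d'(w,\partial\Omega_k)$. Since $d'$ is a length metric, $B_{d'}(w,e^{-u_k})\subset\Omega_k$.

By (R1), $d(z,x)\le e^{Y_k}d(z,y)$ for all $x\in\Gamma_k(z)$ and $y\in\partial B(z,r_k)$. Therefore
$$d'(w,f(x))\le\eta(e^{Y_k})e^{-u_k}\qquad(x\in\Gamma_k(z)).\tag{3}$$
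These points $f(x)$ lie outside $\Omega_{k-1}$, so
$$0\le u_k-u_{k-1}\le C(1+Y_k).\tag{4}$$
Comparing a $d$-nearest point of $\partial B(z,r_n)$ with a fixed point of $V\setminus\{z\}$ gives $e^{-u_n}=O(s_n(z)^{1/\alpha})$. By (R3), $u_n\ge4cn$ for large $n$, where $c=\chi/(5\alpha)$.

Put $T=\max\{1,T(c/(2C))\}$. By (4) and (R2), for large $n$ the intervals $(u_{k-1},u_k]$ with $k\le n$ and $Y_k>T$ have total length at most $cn$. So the set
$$\mathcal U_n=\{u\in[cn,4cn]:u\in(u_{k-1},u_k]\text{ for some }k\le n\text{ with }Y_k\le T\}$$
has measure at least $2cn$. Put $b=C(1+T)+1$. For $u\in\mathcal U_n$ and the corresponding $k$, (3) and (4) give
$$B_{d'}(w,e^{-u-b})\subset\Omega_k,\qquad f(\Gamma_k(z))\subset B_{d'}(w,e^{-u+b}).\tag{5}$$

*Good scales in the target.* Put $\sigma_j=-\log s_j'(w)$. Then $0\le\sigma_j-\sigma_{j-1}\le Y_j'$ by (R1). Let $m=\lceil5cn/\chi'\rceil$. For large $n$ we have $\sigma_m\ge5cn$ and $m\le6cn/\chi'$. Let $T'$ be the threshold in (R2) for $d'$ with $\varepsilon=\chi'/12$.

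For $u\in[cn,4cn]$, let $j(u)$ be the last index with $\sigma_j\le u-b$. Let $l(u)$ be the first index with $\sigma_l>u+b+T'$. For large $n$ these indices exist and $j(u)<l(u)\le m$.

The set of $u$ with $Y'_{l(u)}>T'$ has measure at most
$$\sum_{l\le m}Y_l'\mathbf 1\{Y_l'>T'\}\le cn/2.$$
Also, $l(u)-j(u)-1$ is the number of indices $i$ with $\sigma_i\in(u-b,u+b+T']$. Its integral over $[cn,4cn]$ is therefore at most $m(2b+T')$. So it exceeds $M=12(2b+T')/\chi'$ only on a set of measure at most $cn/2$.

*A common good scale.* Since $\mathcal U_n$ has measure at least $2cn$, some $u\in\mathcal U_n$ satisfies both $Y_l'\le T'$ and $l-j\le M+1$.

By (R1) and (5), $\Gamma_l'(w)\subset\Omega_k$. As $\Omega_k$ is simply connected, it contains $B(w,r_l)$. By (5) again,
$$f(\Gamma_k(z))\subset B_{d'}(w,s_j'(w))\subset B(w,r_j).$$
This curve surrounds $\Omega_k$, so $\Omega_k\subset B(w,r_j)$. Hence
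$$(\operatorname{diam}\Omega_k)^2\le4^{M+2}|\Omega_k|.$$
Finally $u_k\ge cn$, so $k\to\infty$ as $n\to\infty$. Lemma 6 applies. ∎

## 5. Linear quasisymmetric maps

Let $\mathbf P_\gamma$ be the law of $D_h^\gamma/D_h^\gamma(0,1)$ on the Polish space $C(\mathbb C\times\mathbb C)$ with the locally uniform topology. Similarities are allowed to reverse orientation.

**Proposition 8.** Fix an invertible real-linear map $A$ of $\mathbb C$ and a power-type function $\eta$. Suppose there is a coupling $(d,d')$ of $\mathbf P_\gamma$ and $\mathbf P_{\gamma'}$ under which $A:(\mathbb C,d)\to(\mathbb C,d')$ is almost surely $\eta$-quasisymmetric. Then $\xi\le\xi'$, and the inequality is strict if $A$ is not a similarity.

### 5.1 An energy inequality

For a signed measure $\nu$ of total mass zero, put
$$\mathcal E_A(\nu)=-\iint\log|A(x-y)|\,d\nu(x)\,d\nu(y).$$
Let $\lambda_r$ be the uniform probability measure on $\partial B(0,r)$. The next lemma is a form of the classical fact that round annuli minimize capacity. We give a direct proof.

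**Lemma 9.** There is a probability measure $\tilde\lambda$ on $\partial B(0,2)$ with continuous density such that $\mathcal E_A(\lambda_1-\tilde\lambda)\le\log2$. If $A$ is not a similarity, the inequality can be made strict.

*Proof.* Postcomposing $A$ with a similarity does not change $\mathcal E_A$. Precomposing with a rotation only rotates the measures. So we may assume $Ax=x+k\bar x$ with $0\le k<1$.

Let $G(w)=\int\log|w-Ax|\,d\lambda_1(x)$. For $|x|=1$ and $|u|\ge1$,
$$u+k/u-Ax=(u-x)\big(1-k/(ux)\big).$$
Thus $G(u+k/u)=\log|u|$. In particular $G$ vanishes on the ellipse $A(\partial B(0,1))$. It is continuous, and harmonic inside this ellipse, so it also vanishes inside.

For $|y|\le2$, it follows that $\int\log|A(y-x)|\,d\lambda_2(x)=\log2$. Hence, for such $y$,
$$v(y):=-\int\log|A(y-x)|\,d(\lambda_1-\lambda_2)(x)=\log2-G(Ay).$$
We have $v=\log2$ on the unit circle, and $\int v\,d\lambda_2=0$ by Fubini. So $\mathcal E_A(\lambda_1-\lambda_2)=\log2$.

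If $k>0$, then $A(2)=2+2k=u+k/u$ for some $u>2$, so $v(2)<0$. For small $s>0$, the measure $\tilde\lambda=(1+sv)\lambda_2$ is a probability measure, and
$$\mathcal E_A(\lambda_1-\tilde\lambda)=\log2-2s\int v^2\,d\lambda_2+O(s^2)<\log2.\qquad∎$$

Let $\nu$ be the translate of $\lambda_1-\tilde\lambda$ by $10$, and put $\mathcal E=\mathcal E_A(\nu)$.

### 5.2 The event

Fix $\varepsilon\in(0,1/10)$. Define a *plateau* and a *ring* by
$$P=\overline B(10,1+\varepsilon),\qquad R=\{5\le|x|\le15\}\setminus B(10,2-\varepsilon).$$
Let $\varphi$ be the continuous function that equals $1$ on $B(10,1+2\varepsilon)$, vanishes outside $B(10,2-2\varepsilon)$, and is harmonic in between. Then
$$\|\varphi\|_\nabla^2=\Big(\log\frac{2-2\varepsilon}{1+2\varepsilon}\Big)^{-1}.\tag{6}$$

We use a large constant $\Lambda=\Lambda(A,\varepsilon)\ge20$ and a small constant $c_A>0$. Both are specified in the proof of Lemma 11. For a large integer $L$, put
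$$t=\log L,\qquad n=\lceil t^3\rceil,\qquad\delta=c_A/n.$$
All asymptotics in this section are as $L\to\infty$ with the other parameters fixed.

For nonempty $I\subset\{1,\dots,L\}$, write $P_i=\Lambda^iP$, $R_i=\Lambda^iR$ and $X=\bigcup_{i\in I}(P_i\cup R_i)$. For $K\ge1$, let $\mathcal A(I,K)$ be the set of continuous metrics $d$ such that, for every $i\in I$:

- **(A1)** If $Z\in\{P_i,R_i\}$ and $x,y\in Z$ satisfy $|x-y|\ge\delta\Lambda^i$, then $\operatorname{diam}_dZ\le Kd(x,y)$.
- **(A2)** $\operatorname{diam}_dX\le K\operatorname{diam}_dP_i$.

These conditions are unchanged when $d$ is multiplied by a constant.

Suppose $A:(\mathbb C,d)\to(\mathbb C,d')$ is $\eta$-quasisymmetric. For any set $Z$ and $x,y\in Z$, the inequality $\operatorname{diam}_dZ\le Kd(x,y)$ implies $\operatorname{diam}_{d'}AZ\le2\eta(K)d'(Ax,Ay)$. Consequently
$$d\in\mathcal A(I,K)\ \Longrightarrow\ d'(A\cdot,A\cdot)\in\mathcal A(I,2\eta(K)).\tag{7}$$

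### 5.3 Lower bound

**Lemma 10.** There are $C<\infty$ and deterministic sets $I=I_L$ with $|I|\ge L/2$ such that
$$\mathbb P\big[D_h^\gamma\in\mathcal A(I,e^{C\sqrt t})\big]\ge\exp\Big(-(1+o(1))\frac{|I|t^2\|\varphi\|_\nabla^2}{2\xi^2}\Big).$$

*Proof.* **A regularity event.** By (F4), each of the metrics
$$D_i=\Lambda^{-i\xi Q}e^{-\xi h_{\Lambda^i}(0)}D_h(\Lambda^i\cdot,\Lambda^i\cdot)$$
has the law of $D_h$. Put $U=\mathbb A(0;1,8\Lambda)$ and $U_0=U\setminus\operatorname{supp}\varphi$. Both sets are connected, and $R\subset U_0$. Call $i$ *good* if:

- the $D_i(\cdot,\cdot;U)$-diameter of $P\cup R$ is at most $e^{\sqrt t}$;
- the $D_i(\cdot,\cdot;U_0)$-diameter of $R$ is at most $e^{\sqrt t}$;
- $D_i(x,\partial B(x,\delta))\ge e^{-\sqrt t}$ for all $x\in P\cup R$.

The first two conditions have probability tending to one, by (F1).

For the third, cover $P\cup R$ by $O(\delta^{-2})=O(t^6)$ discs $B(y,\delta/4)$. It is enough to bound from below the distances across the annuli $\mathbb A(y;\delta/4,\delta/2)$. Since $\log(1/\delta)=O(\log t)$, (F4), (F5) and the Gaussian tail bound show that each of these is less than $e^{-\sqrt t}$ with probability $O(e^{-\sqrt t})$. So $i$ is good with probability $1-o(1)$.

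Let $Z_i$ be the sum of the $D_i$-distance around $\mathbb A(0;5,6)$ and $D_i(\partial B(0,5),\partial B(0,6\Lambda);U_0)$. By (F5), it has a finite mean that does not depend on $i$.

Markov's inequality and the Gaussian tail bound now show that, for a suitable constant $C_0$, the following all hold with probability $1-o(1)$:

- at least $L/2$ indices in $\{1,\dots,L\}$ are good;
- $\sum_{i=1}^LZ_i<Le^{\sqrt t}$;
- $|h_{\Lambda^{i+1}}(0)-h_{\Lambda^i}(0)|\le C_0\sqrt t$ for $0\le i\le L+1$.

On this event, the set $I$ of good indices and the integers $b_i=\lfloor h_{\Lambda^i}(0)\rfloor$, $0\le i\le L+2$, together take at most $2^L(2C_0\sqrt t+3)^{L+2}$ values. So there is a subevent $G$ on which they take fixed deterministic values, with
$$\mathbb P[G]\ge e^{-o(Lt^2)}.\tag{8}$$

**A deterministic shift.** Let $\rho$ be the continuous radial function that:

- equals $-b_i-iQ\log\Lambda$ on $|x|=\Lambda^i$, for $0\le i\le L+2$;
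- is harmonic between consecutive circles;
- is constant on each of the two remaining regions.

It vanishes on the unit disc, and $\|\rho\|_\nabla^2=O(Lt)$. Put
$$\psi=\rho+\frac t\xi\sum_{i\in I}\varphi(\Lambda^{-i}\cdot).$$
This function lies in the Cameron–Martin space of $h$. The summands have disjoint supports, so
$$\|\psi\|_\nabla^2=(1+o(1))|I|t^2\|\varphi\|_\nabla^2/\xi^2.\tag{9}$$

Work on $G$, and let $d=D_{h+\psi}$. On $\Lambda^iU$ we have, uniformly in $i\le L$,
$$e^{\xi\rho}\Lambda^{i\xi Q}e^{\xi h_{\Lambda^i}(0)}=e^{O(\sqrt t)}.$$
Only the $i$th summand of $\psi$ can be nonzero there. Consider a path in $U$ and its dilate by $\Lambda^i$. By (F3), the $d$-length of the dilate is $e^{O(\sqrt t)}$ times the $D_i$-length of the path, weighted by $L^\varphi$ if $i\in I$. For $i\in I$ this gives
$$\operatorname{diam}_dR_i\le e^{O(\sqrt t)},\qquad\operatorname{diam}_d(P_i\cup R_i)\le Le^{O(\sqrt t)},$$
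and
$$d(x,\partial B(x,\delta\Lambda^i))\ge\begin{cases}e^{-O(\sqrt t)},&x\in R_i,\\ Le^{-O(\sqrt t)},&x\in P_i.\end{cases}$$
These bounds prove (A1) with $K=e^{O(\sqrt t)}$. They also give $\operatorname{diam}_dP_i\ge Le^{-O(\sqrt t)}$.

Next, for each $i\le L$, choose a nearly optimal loop and path in the definition of $Z_i$, and dilate them by $\Lambda^i$. The $i$th loop lies in $R_i$, and the $i$th path meets the $i$th and $(i+1)$st loops. So the union of these curves is connected and meets every $R_i$. It avoids the supports of all the summands, so its $d$-length is at most $Le^{O(\sqrt t)}$. Hence $\operatorname{diam}_dX\le Le^{O(\sqrt t)}$, which proves (A2).

Thus $D_{h+\psi}\in\mathcal A(I,e^{C\sqrt t})$ on $G$, for a deterministic constant $C$.

**The cost of the shift.** Put $u=(2\log(2/\mathbb P[G]))^{1/2}$. Then $\mathbb P[(h,\psi)_\nabla>u\|\psi\|_\nabla]\le\mathbb P[G]/2$. The Cameron–Martin formula gives
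$$\begin{aligned}\mathbb P[D_h\in\mathcal A(I,e^{C\sqrt t})]&\ge\mathbb E\Big[\mathbf 1_G\,e^{-(h,\psi)_\nabla-\|\psi\|_\nabla^2/2}\Big]\\&\ge\tfrac12\mathbb P[G]\,e^{-u\|\psi\|_\nabla-\|\psi\|_\nabla^2/2}.\end{aligned}$$
By (8) and (9), $u=o(\|\psi\|_\nabla)$, and the lemma follows. ∎

### 5.4 Upper bound

**Lemma 11.** For every fixed $C$, uniformly over sets $I$ with $|I|\ge L/2$,
$$\mathbb P\big[D_h^{\gamma'}(A\cdot,A\cdot)\in\mathcal A(I,e^{C\sqrt t})\big]\le\exp\Big(-(1-o(1))\frac{|I|t^2}{2\xi'^2(\mathcal E+\varepsilon)}\Big).$$

*Proof.* Write $d=D_h^{\gamma'}(A\cdot,A\cdot)$, which is a length metric, and put $K=e^{C\sqrt t}$.

Divide each of the circles $\partial B(10,1)$ and $\partial B(10,2)$ into $n$ equal arcs. Let $x_1,\dots,x_{2n}$ be their midpoints and $w_1,\dots,w_{2n}$ their $\nu$-masses. Then $|w_j|=O(1/n)$. The inner weights are positive and sum to $1$. The outer weights are nonpositive and sum to $-1$. For $i\in I$, let
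$$S_{ij}=d\big(\partial B(\Lambda^ix_j,\delta\Lambda^i),\partial B(\Lambda^ix_j,2\delta\Lambda^i)\big).$$

**A deterministic inequality.** Suppose $d\in\mathcal A(I,K)$, and put $\Delta=\operatorname{diam}_dX$. For large $L$, the two circles defining $S_{ij}$ lie in $P_i$ when $x_j$ is an inner point, and in $R_i$ when it is an outer point. By (A1) and (A2),
$$S_{ij}\ge\Delta/K^2\quad\text{for inner }x_j,\qquad S_{ij}\le\operatorname{diam}_dR_i\quad\text{for outer }x_j.$$

The annuli $\mathbb A(0;5\Lambda^i,15\Lambda^i)$, $i\in I$, are disjoint and concentric, and their boundary circles lie in $X$. A path from the innermost circle to the outermost crosses all of them. By (A1), the distance across the $i$th annulus is at least $K^{-1}\operatorname{diam}_dR_i$. Since $d$ is a length metric,
$$\sum_{i\in I}\operatorname{diam}_dR_i\le K\Delta.$$
The arithmetic–geometric mean inequality gives $\sum_{i\in I}\log\operatorname{diam}_dR_i\le|I|\log(K\Delta/|I|)$. Therefore
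$$\sum_{i\in I}\sum_jw_j\log S_{ij}\ge|I|\big(\log|I|-3\log K\big)=(1-o(1))|I|t.\tag{10}$$

**Passing from distances to the field.** Define $e_{ij}$ by
$$\log S_{ij}=\xi'h_{\delta\Lambda^i}(\Lambda^iAx_j)+\xi'Q'\log(\delta\Lambda^i)+e_{ij}.$$
By (F4), each $e_{ij}$ has the law of $\log D_h^{\gamma'}(A\partial B(0,1),A\partial B(0,2))$. By (F5), $|e_{ij}|$ has all exponential moments. With $M=1+3\|A\|$, the variable $e_{ij}$ is $B(\Lambda^iAx_j,M\delta\Lambda^i)$-local.

Choose $c_A$ so small that the discs $B(Ax_j,2M\delta)$ are disjoint. Choose $\Lambda$ so large that the sets $\Lambda^iA(B(10,3))$ are disjoint. For large $L$, all the discs $B(\Lambda^iAx_j,2M\delta\Lambda^i)$ are then disjoint. Lemma 4 gives
$$\mathbb E\exp\sum_{i,j}|e_{ij}|\le e^{C_1n|I|},$$
with $C_1$ independent of $L$. So outside an event of probability at most $e^{-n|I|}$, we have $\sum|e_{ij}|\le(C_1+1)n|I|$, and hence $\sum|w_je_{ij}|=O(|I|)$.

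The terms containing $Q'$ cancel in (10), because $\sum_jw_j=0$. Outside the exceptional event, (10) therefore implies
$$\sum_{i\in I}\Xi_i\ge(1-o(1))\frac{|I|t}{\xi'},\qquad\text{where }\ \Xi_i=\sum_jw_jh_{\delta\Lambda^i}(\Lambda^iAx_j).\tag{11}$$

**The variance.** The $\Xi_i$ are centred and jointly Gaussian. Since the discs are disjoint,
$$\operatorname{Var}\Xi_i=-\sum_{j\ne l}w_jw_l\log|A(x_j-x_l)|+\sum_jw_j^2\log(1/\delta).$$
The second sum is $O(n^{-1}\log n)$. The first is a Riemann sum for $\mathcal E$. It converges to $\mathcal E$, because the pairs with $|x_j-x_l|<s$ contribute $O(s\log(1/s))$ for small $s$, uniformly in $n$.

For $i<i'$,
$$\operatorname{Cov}(\Xi_i,\Xi_{i'})=-\sum_{j,l}w_jw_l\log|Ax_l-\Lambda^{i-i'}Ax_j|.$$
Replacing the logarithm by $\log|Ax_l|$ makes the sum zero. For large $\Lambda$, this replacement changes the sum by at most $C_A\Lambda^{i-i'}$, where $C_A$ depends only on $A$. We can therefore fix $\Lambda=\Lambda(A,\varepsilon)$ so that, for large $L$,
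$$\operatorname{Var}\sum_{i\in I}\Xi_i\le|I|(\mathcal E+\varepsilon).$$

The Gaussian tail bound applied to (11) gives the stated estimate. The exceptional probability $e^{-n|I|}\le e^{-t^3|I|}$ is negligible in comparison. ∎

*Proof of Proposition 8.* Since $\eta$ is of power type, $2\eta(e^{C\sqrt t})\le e^{C'\sqrt t}$ for some $C'$. By (7) and the coupling, the probability in Lemma 10 is at most the probability in Lemma 11 with constant $C'$. Letting $L\to\infty$ gives
$$\xi^2\le\xi'^2\|\varphi\|_\nabla^2(\mathcal E+\varepsilon).$$
Now let $\varepsilon\to0$ and use (6). This gives $\xi^2\le\xi'^2\mathcal E/\log2$, and Lemma 9 completes the proof. ∎

## 6. Proof of Theorem 2

For a continuous metric $d$, put
$$d^{z,k}(x,y)=\frac{d(z+r_kx,z+r_ky)}{d(z,z+r_k)},\qquad r_k=2^{-k}.$$
Call $z$ *$\gamma$-generic* for $d$ if $\frac1n\sum_{k\le n}\delta_{d^{z,k}}$ converges weakly to $\mathbf P_\gamma$.

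For fixed $z$, the fields $h(z+r_k\cdot)$, taken modulo constants, form a stationary Gaussian sequence. This sequence is mixing, because
$$\iint\log|x-ry|\,\mu(x)\mu'(y)\,dx\,dy\to0\qquad(r\to0)$$
for mean-zero test functions $\mu,\mu'$. Apply (F4) and Birkhoff's theorem to a countable convergence-determining family of functions. This shows that $z$ is almost surely $\gamma$-generic for $D_h$. By Fubini, almost surely Lebesgue-almost every point is $\gamma$-generic.

Define $\mathcal G_\gamma$ to be the class of length metrics on $\mathbb C$ that induce its topology, have the property in Lemma 5, and for which almost every point is $\gamma$-generic. Then $D_h^\gamma\in\mathcal G_\gamma$ almost surely.

Let $d,d',f$ be as in Theorem 2. It suffices to treat the case where $V$ is a disc, and we take $\eta$ of power type. By Proposition 7, $f$ or $\bar f$ is quasiconformal. So $f$ has an invertible derivative almost everywhere, and preimages of null sets are null. Thus almost every $z\in V$ has the following three properties:

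- $A=Df(z)$ exists and is invertible;
- $z$ is $\gamma$-generic for $d$;
- $w=f(z)$ is $\gamma'$-generic for $d'$.

Fix such a point. The maps $f_k(x)=(f(z+r_kx)-w)/r_k$ converge locally uniformly to $A$. On its domain, $f_k$ is $\eta$-quasisymmetric from $d^{z,k}$ to $(d')^{w,k}$.

The empirical measures of the pairs $(d^{z,k},(d')^{w,k})$ are tight, since their marginals converge. Let $\pi$ be a subsequential limit. It is a coupling of $\mathbf P_\gamma$ and $\mathbf P_{\gamma'}$.

Every point $(e,e')$ of the support of $\pi$ is a locally uniform limit of these pairs along some sequence $k\to\infty$. For $\pi$-almost every such point, $e$ and $e'$ are metrics. The quasisymmetry inequality for $f_k$ then passes to the limit, so $A:(\mathbb C,e)\to(\mathbb C,e')$ is $\eta$-quasisymmetric.

Proposition 8 gives $\xi\le\xi'$. The inverse $A^{-1}$ is also quasisymmetric, with a power-type distortion function depending only on $\eta$. So Proposition 8 also gives $\xi'\le\xi$. Hence $\gamma=\gamma'$ by (F6), and the strict part of Proposition 8 shows that $A$ is a similarity.

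Thus $Df$ is a similarity almost everywhere. By Weyl's lemma, whichever of $f$ and $\bar f$ preserves orientation is holomorphic. ∎

## 7. Proof of Theorem 3

**(a)** By Theorem 2, we need only exclude holomorphic and antiholomorphic embeddings, with $\gamma=\gamma'$. Fix a rational point $x$, an integer $M\ge2$, and a power-type $\eta$ with integer parameters. By countability, it suffices to exclude such maps $f$ that are $\eta$-quasisymmetric near $x$ and satisfy
$$|f(x)|<M,\qquad 1/M<\|Df(x)\|<M.$$

Let $F(y,r)$ be the event that the $D_{h'}(\cdot,\cdot;B(y,3Mr))$-diameter of $\overline B(y,2Mr)$ is at most
$$K\inf_{u\in\overline B(y,2Mr)}D_{h'}(u,\partial B(u,r/M)).$$
This event is $B(y,3Mr)$-local. Its probability does not depend on $(y,r)$ and tends to one as $K\to\infty$. Let $p$ be the constant of Lemma 4 for a disc and its double. Fix $K$ so that the failure probability is at most $4^{-2p}$.

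Choose $\theta>0$ with $\eta(\theta)<1/K$. Let $E(z,r)$ be the $B(z,2r)$-local event
$$D_h(z,z-r;B(z,2r))\le\theta D_h(z+r,\partial B(z+r,r/4)).$$
Its probability $q$ does not depend on $(z,r)$. To see that $q>0$, add to $h$ a large multiple of a nonnegative bump function supported in $B(z+r,r/2)$ and equal to one on $\overline B(z+r,r/4)$. The left side stays bounded while the right side tends to infinity. Absolute continuity then gives $q>0$.

For large $n$, put $r=n^{-5}$ and $x_j=x+jn^{-4}$ for $1\le j\le n$. Consider all pairs $y,v\in n^{-7}\mathbb Z^2$ with $|y|\le M$ and $n^{-4}/M\le|v|\le1$. There are $O(n^{28})$ such pairs. For each pair, put $y_j=y+jv$. The discs $B(x_j,4r)$ are disjoint, and so are the discs $B(y_j,6Mr)$.

By Lemma 4, the probability that at least $n/2$ of the events $F(y_j,r)$ fail is at most $2^n4^{-n}$. Now condition on $h'$ and apply Lemma 4 to $h$. This gives
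$$\mathbb P\big[\text{no }j\text{ satisfies }E(x_j,r)\cap F(y_j,r)\big]\le2^{-n}+(1-q)^{n/(2p)}.$$
By Borel–Cantelli, almost surely, for all large $n$ and every pair $(y,v)$, some $j$ satisfies both events.

Suppose $f$ exists. Choose $y$ and $v$ to be grid points nearest to $f(x)$ and $n^{-4}\partial_1f(x)$. Taylor's theorem gives $|f(x_j)-y_j|=O(n^{-6})=o(r)$, uniformly in $j$. So for large $n$, the points $f(x_j)$ and $f(x_j\pm r)$ lie in $B(y_j,2Mr)$, and $|f(x_j-r)-f(x_j)|>r/M$. For an index $j$ satisfying both events,
$$\frac1K\le\frac{D_{h'}(f(x_j),f(x_j-r))}{D_{h'}(f(x_j),f(x_j+r))}\le\eta(\theta)<\frac1K.$$
This is a contradiction.

**(b)** Fix rational discs $V_1,V_2$ with disjoint closures. By the Markov property, the restrictions of $h$ to them are independent zero-boundary GFFs plus harmonic functions. Complete each zero-boundary field to a whole-plane GFF, using independent extra randomness. This gives independent GFFs $h^1,h^2$ with $h-h^i$ harmonic on $V_i$.

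By (F7) and (a), almost surely no nonempty open subset of $(V_1,D_h)$ embeds quasisymmetrically in $(V_2,D_h)$. This holds simultaneously for all such pairs of discs. An embedding with $f(z)\ne z$ for some $z$ would contradict it.

**(c)** Let $(W_m)$ be a countable base of nonempty open sets of $\mathcal Y$. By invariance of domain, the image of an embedding contains some $W_m$. So it suffices to show, for fixed $m$, that almost surely no open subset of $(\mathbb C,D_h)$ is quasisymmetrically equivalent to $W_m$.

By (a) and Fubini, there is a full-measure class $\mathcal G$ of metrics with the following property. For each $d\in\mathcal G$, almost surely no nonempty open subset of $(\mathbb C,D_h)$ embeds quasisymmetrically in $(\mathbb C,d)$.

If no member of $\mathcal G$ has an open subset equivalent to $W_m$, we are done, since $D_h\in\mathcal G$ almost surely. If some $d\in\mathcal G$ does, the claim follows from the defining property of that $d$. ∎

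## 8. Other variants of the field

Let $g$ be a random distribution on an open set $U$. Suppose that, on each relatively compact open subset of $U$, its law modulo constants is absolutely continuous with respect to that of a whole-plane GFF plus a random continuous function. This covers zero-boundary and free-boundary GFFs. It also covers the fields of quantum cones and spheres, away from their marked points.

On such a subset, we can write $g$ as a continuous function plus a field that has all the almost sure properties of $h$. By (F7), the two metrics agree locally up to a constant and a factor arbitrarily close to one.

Theorems 2 and 3 are local statements and are unaffected by locally bi-Lipschitz changes of metric. The proof of Theorem 1 is also unaffected, because of the margin $4/5$ in the definition of a star. Finitely many marked points cause no difficulty, since isolated singularities of continuous holomorphic maps are removable. So all three theorems hold for these fields.

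In particular, under any coupling, almost surely every quasisymmetric homeomorphism between two Brownian spheres is a Möbius or anti-Möbius map in their conformal coordinates. Also, under any coupling, the Brownian sphere is almost surely not quasisymmetrically equivalent to a $\gamma$-LQG sphere with $\gamma\ne\sqrt{8/3}$.
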